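\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newcommand{\wD}{\widetilde D}
\newcommand{\wQ}{\widetilde Q}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pre}{\preccurlyeq}

\begin{document}

\title{Six-cycles in spherical Deligne complexes of types $D_n$ and $H_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Haettel's conjecture that the subdivided spherical Deligne complex of type $D_n$ is a flag poset on one side, for every $n$. We also prove the corresponding statement in type $H_4$, the last open case of a conjecture of Huang. It follows that Huang's theorem on centers of $6$-cycles holds in all irreducible spherical types other than $E_6,E_7,E_8$. As an application, the Artin complexes of types $\widetilde B_n$ and $\widetilde D_n$, and of three compact hyperbolic types in dimension $4$, carry injective metrics.
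\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
Let $A_S$ be an Artin group with standard generating set $S$, and write $A_{\hat s}=A_{S\setminus\{s\}}$. The \emph{Artin complex} $\Delta_S$ has one vertex, said to be of \emph{type $\hat s$}, for each coset $gA_{\hat s}$. Its simplices are the families of cosets with a common element. When the Coxeter group is finite, $A_S$ is called \emph{spherical} and $\Delta_S$ is the \emph{spherical Deligne complex}.

Charney and Davis \cite{CD} conjectured that spherical Deligne complexes are CAT$(1)$. Haettel \cite{Hae1,Hae2} and Huang \cite{Hua4,Hua} found that much weaker information already produces non-positive curvature for non-spherical Artin groups. For piecewise $\ell^\infty$ metrics, it is enough to fill certain $4$-cycles and $6$-cycles in links. In spherical type the $4$-cycles were treated in \cite{Hua4}. The expected fillings of $6$-cycles are formulated in \cite[Conjectures 2.33 and 2.34]{Hua}.

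The first goal of this program was the $K(\pi,1)$-conjecture, and a proof of that conjecture by other methods has since been announced \cite{OAI}. Asphericity does not by itself fill short cycles or provide metrics, so the geometric questions remain. For instance, the injective and CAT$(0)$ complexes of Hoda and Huang \cite{HH} are built under the hypothesis that such $6$-cycles can be filled. Their unconditional theorem excludes parabolic subgroups of type $D_n$ and of exceptional type.

\subsection{Cycles in types $D_n$ and $H_4$}
A poset is \emph{upward flag} if three elements have a common upper bound as soon as each two of them do.

Label the diagram of type $D_n$ so that $t_1,\dots,t_{n-2}$ is a path and $\delta,\delta'$ are both joined to $t_{n-2}$. Let $P(D_n)$ consist of the vertices of $\Delta_S$ and the midpoints of the edges joining types $\hat\delta$ and $\hat\delta'$. Give rank $k$ to the vertices of type $\hat t_k$, rank $n-1$ to the midpoints, and rank $n$ to the vertices of types $\hat\delta$ and $\hat\delta'$. Put $x<y$ if $x$ has smaller rank than $y$ and the two lie in a common simplex of $\Delta_S$. This is the $(\delta,\delta')$-subdivision of \cite{Hua}, with its order reversed.

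\begin{thm}[=Theorem~\ref{thm:D}]\label{thm:introD}
For every $n\ge3$, the poset $P(D_n)$ is upward flag.
\end{thm}

This was conjectured by Haettel, and was known for $n=3,4$; see \cite[Section 7]{HuaD}. It is the case of \cite[Conjecture 2.34]{Hua} in which the subdiagram is all of $D_n$.

For a linear diagram with consecutive nodes $s_1,\dots,s_n$, give rank $k$ to the vertices of type $\hat s_k$, and order adjacent vertices by rank.

\begin{thm}[=Theorem~\ref{thm:H}]\label{thm:introH}
Let $A_S$ be of type $H_4$, with the label $5$ on the edge $s_3s_4$. Then the vertex set of $\Delta_S$ is upward flag. Hence \cite[Conjecture 2.33]{Hua} holds in all cases.
\end{thm}

The other cases of that conjecture are due to Haettel \cite{Hae1} for $B_n$, and to Huang \cite{Hua} for $F_4$ and $H_3$. Passing to a vertex link in Theorem~\ref{thm:introH} gives a short new proof for $H_3$.

A \emph{center} of a cycle is a vertex adjacent to all of its vertices. The next result adds the types $D_n$ and $H_4$ to \cite[Theorem 1.2]{Hua}. In type $D_n$, the pairs $\{t_{n-2},\delta\}$ and $\{t_{n-2},\delta'\}$ were treated in \cite{HuaD}.

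\begin{thm}[=Theorem~\ref{thm:center}(1)]
Let $A_S$ be irreducible and spherical with $|S|\ge3$, and not of type $E_6$, $E_7$ or $E_8$. If $s,t\in S$ do not commute, then every embedded $6$-cycle in $\Delta_S$ whose types alternate between $\hat s$ and $\hat t$ has a center.
\end{thm}

\subsection{Application to injective metrics}
A geodesic metric space is \emph{injective} if every family of pairwise intersecting closed balls has a common point. The group $A_S$ is \emph{almost spherical} if it is not spherical but every $A_{\hat s}$ is. One diagram \emph{dominates} another if it is obtained from it by weakly increasing the labels $m_{st}$.

\begin{cor}[=Corollary~\ref{cor:inj}]
Let $A_S$ be almost spherical, with diagram dominating $\widetilde B_n$, $\widetilde C_n$ or $\wD_n$. Then $\Delta_S$, suitably subdivided, has a piecewise $\ell^\infty$ injective metric.
\end{cor}

The new cases are $\widetilde B_n$ and $\wD_n$ for all $n\ge5$, and the hyperbolic types $[5,3,3,4]$, $[5,3,3,5]$ and $[5,3,3^{1,1}]$.

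\subsection{Methods and remaining cases}
Haettel treats $B_n$ by embedding it in $A_{2n-1}$, taking a join there, and using the diagram symmetry to return to $B_n$. Huang does the same with $F_4$ and $E_6$. We follow them in embedding $H_4$ in $E_8$, but no symmetry is available for the return. Instead we show that joins of vertices respect the Garside order (Lemma~\ref{lem:hull}). It then suffices that the smaller group is a sublattice of the larger.

In type $D_n$ we use the known description of the group by braids in an orbifold \cite{All,CP,PV}. It turns Theorem~\ref{thm:introD} into a Helly property for regions in a branched cover of a square. A failure of this property gives a polygon whose total turning is zero by a telescoping sum, but nonzero by Gauss--Bonnet. The arcs we use are the cut curves of Crisp and McCammond (see \cite{Hae1}), and their angle functions are gradings of curves as in \cite{KS}.

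We do not prove all of \cite[Conjecture 2.34]{Hua}. Our methods leave open the ambient types $E_6,E_7,E_8$. They also leave open the subdiagram $D_4\subset D_n$, $n\ge5$, when the subdivided pair of leaves contains $t_{n-3}$. Nor do we settle the CAT$(1)$ conjecture.

\subsection{Structure of the article}
Section~\ref{sec:pre} lists the results we quote. Section~\ref{sec:H} treats $H_4$. Sections~\ref{sec:helly} and~\ref{sec:D} treat $D_n$ and are independent of Section~\ref{sec:H}. The applications are in Section~\ref{sec:app}.

\section{Preliminaries}\label{sec:pre}

\subsection{Artin complexes and posets}
The complex $\Delta_S$ is a flag complex \cite[Proposition 4.5]{GP}: vertices that pairwise intersect as cosets have a common element. The link of a vertex of type $\hat s$ is $\Delta_{S\setminus\{s\}}$.

A poset is \emph{bowtie free} if, whenever $x_1,x_2\le y_1,y_2$, there is $z$ with $x_1,x_2\le z\le y_1,y_2$. In a bowtie free poset of finite height, two minimal upper bounds of a pair coincide. Hence every nonempty finite set with an upper bound has a least upper bound, which we call its \emph{join}.

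\begin{thm}[{\cite[Lemma 6.6 and Theorem 8.1]{Hua4}}]\label{thm:bowtie}
Let $A_S$ be irreducible and spherical, and let $a_1,\dots,a_N$ be the consecutive nodes of a linear subdiagram. Let $L$ be the set of vertices of $\Delta_S$ of types $\hat a_1,\dots,\hat a_N$. For $x,y$ of types $\hat a_i,\hat a_j$, put $x<y$ if they are adjacent and $i<j$. Then $L$ is a bowtie free poset.
\end{thm}

The poset $P(D_n)$ is also bowtie free. This follows from \cite{Hua4}, as recorded in \cite[Section 2.6]{Hua}.

Let $a,b,c$ be three consecutive nodes in a spherical diagram. We call this triple \emph{weakly flag} if every embedded $6$-cycle alternating between the types $\hat a,\hat b$ has a center of type $\hat c$, and likewise with $a$ and $c$ exchanged. By Theorem~\ref{thm:bowtie}, this agrees with the definition in \cite{Hua}.

\begin{thm}[{\cite[Theorems 1.2 and 5.6, and Section 12]{Hua}}]\label{thm:known}
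In types $A_n$, $B_n$, $H_3$ and $F_4$, every triple of consecutive nodes is weakly flag.
\end{thm}

\subsection{The Garside order}
Let $A=A_S$ be spherical, with positive monoid $A^+$. Write $g\pre h$ if $g^{-1}h\in A^+$. We use the following standard facts \cite{BS,Del}.
\begin{itemize}
\item The order $\pre$ is a left-invariant lattice order. The symbols $\vee$ and $\wedge$ always refer to this order.
\item For $T\subset S$, a positive word represents an element of $A_T$ only if all its letters lie in $T$.
\item Every coset $C=gA_T$ is closed under $\vee$ and $\wedge$. It is also \emph{convex}: if $h\pre k\pre h'$ and $h,h'\in C$, then $k\in C$.
\item Let $w_T=\bigvee_{t\in T}t$ be the Garside element of $A_T$. Each $h\in A_T$ satisfies $w_T^{-N}\pre h\pre w_T^N$ for large $N$.
\end{itemize}
The automorphism $\iota$ of $A$ that inverts every generator reverses $\pre$. It induces a type-preserving automorphism of $\Delta_S$.

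We say that a coset $C$ \emph{lies above} $d\in A$ if $d\pre h$ for some $h\in C$, and \emph{lies below} $d$ if $h\pre d$ for some $h\in C$. If $C$ lies above $d$ and above $d'$, then it lies above $d\vee d'$. If $C$ lies both above and below $d$, then $d\in C$.

\section{Flagness in type $H_4$}\label{sec:H}

\subsection{Joins and the Garside order}
In this subsection $A$ is irreducible and spherical, so its diagram is a tree.

\begin{lem}\label{lem:chain}
Let $a=v_0,v_1,\dots,v_m=b$ be an embedded path in the diagram, with $m\ge0$. Let $w$ be a positive word representing $g$. Then $A_{\hat a}\cap gA_{\hat b}\neq\emptyset$ if and only if $v_0v_1\cdots v_m$ is not a subsequence of $w$.
\end{lem}

\begin{proof}
First, containing this subsequence depends only on $g$. Indeed, the subsequence cannot use both letters of a commutation relation, since they would be consecutive in it. From one side of a longer relation it uses at most two letters, which are distinct, and they appear in the same order on the other side.

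Suppose $h\in A_{\hat a}\cap gA_{\hat b}$. Then $h\vee1\in A_{\hat a}$, and $h\vee 1\in gA_{\hat b}$ because $h\pre h\vee1\pre h\vee g$. The element $k=(h\vee1)\wedge g$ lies in $gA_{\hat b}$. It also lies in $A_{\hat a}$, because $1\pre k\pre h\vee1$. So $g=k\cdot(k^{-1}g)$ is represented by a positive word without $a$ followed by a positive word without $b$. Such a word does not contain the subsequence.

Conversely, suppose $w$ does not contain the subsequence. Call an occurrence of a letter in $w$ \emph{reachable} if it ends a subsequence that starts with $a$ and whose consecutive letters are equal or adjacent in the diagram. Every occurrence of $a$ is reachable. No occurrence of $b$ is reachable, since any walk from $a$ to $b$ in a tree visits $v_0,\dots,v_m$ in this order. An unreachable letter commutes with every reachable letter before it. Moving all unreachable letters to the front shows that $g\in A_{\hat a}A_{\hat b}$.
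\end{proof}

\begin{lem}\label{lem:hull}
Let $L$ be as in Theorem~\ref{thm:bowtie}, let $x_1,\dots,x_r\in L$ have join $J$, and let $d\in A$. If every $x_i$ lies above $d$, then so does $J$. If every $x_i$ lies below $d$, then so does $J$.
\end{lem}

\begin{proof}
The second statement follows from the first by applying $\iota$. Suppose that every $x_i$ lies above $d$ and $J$ does not. Then $x_i<J$ for all $i$. Let $\hat a_m$ be the type of $J$.

Pick $h_i\in x_i\cap J$ and put $h=\bigwedge_i h_i\in J$. Each $x_i$ lies above $h\vee d$, whereas $h\vee d\notin J$. So a positive word for $h^{-1}(h\vee d)$ contains $a_m$. Cutting it at the first occurrence of $a_m$ gives $k\in J$ with $ka_m\pre h\vee d$. Thus $x_i$ contains an element $ka_mw_i$, where $w_i$ is a positive word.

Let $\hat a_j$ be the type of $x_i$, so $j<m$. Since $x_i$ meets $J=kA_{\hat a_m}$, Lemma~\ref{lem:chain} says that $a_ma_{m-1}\cdots a_j$ is not a subsequence of $a_mw_i$. Hence $a_{m-1}\cdots a_j$ is not a subsequence of $w_i$. By Lemma~\ref{lem:chain} again, $x_i$ meets
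\[
J'=ka_mA_{\hat a_{m-1}}.
\]
So $J'$ is an upper bound for all the $x_i$ and has smaller rank than their join. This is a contradiction.
\end{proof}

\subsection{Descent from $E_8$}
Let $A$ be of type $H_4$, with nodes $s_1,\dots,s_4$ and $m_{s_3s_4}=5$. Let $A'$ be of type $E_8$. Label its diagram so that
\begin{equation}\label{eq:path}
p_1,\ p_2,\ p_3,\ p_4,\ q_3,\ q_2,\ q_1
\end{equation}
is a path and the last node $q_4$ is joined to $q_3$. By Crisp \cite{Cri}, the rule $s_i\mapsto p_iq_i$ defines an injective homomorphism $\phi:A\to A'$ that preserves least common multiples of positive elements. By left invariance,
\[
\phi(g\vee h)=\phi(g)\vee\phi(h)\qquad\text{for all } g,h\in A.
\]

\begin{lem}\label{lem:sub}
Let $\Gamma=\phi(A)$.
\begin{enumerate}
\item $\Gamma$ is closed under $\vee$ and $\wedge$.
\item $\phi^{-1}(A'_{\hat p_j})=\phi^{-1}(A'_{\hat q_j})=A_{\hat s_j}$ for each $j$.
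\item Let $C$ be a left coset of $A'_{\hat p_j}\cap A'_{\hat q_j}$ that meets $\Gamma$. For each $h\in C$ there are $g^-,g^+\in C\cap\Gamma$ with $g^-\pre h\pre g^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Closure under $\vee$ was just noted. Since $\iota(\Gamma)=\Gamma$, closure under $\wedge$ follows.

(2) If $\phi(g)$ is positive, then $\phi(g\vee1)=\phi(g)$, so $g$ is positive. Now let $\phi(g)\in A'_{\hat p_j}$. By (1) there is $e$ with $\phi(e)=1\wedge\phi(g)\in A'_{\hat p_j}$. The elements $e^{-1}$ and $e^{-1}g$ are positive and their images avoid the letter $p_j$. So they avoid $s_j$, and $g\in A_{\hat s_j}$. The reverse inclusion is clear, and the argument for $q_j$ is the same.

(3) The subgroup $A'_{\hat p_j}\cap A'_{\hat q_j}$ is generated by the nodes other than $p_j,q_j$. Its Garside element is $\bigvee_{i\ne j}p_iq_i$, which lies in $\Gamma$. Multiply an element of $C\cap\Gamma$ by large negative and positive powers of it.
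\end{proof}

\begin{thm}\label{thm:H}
The vertex set of the spherical Deligne complex of type $H_4$, ordered by $s_1<s_2<s_3<s_4$, is upward flag.
\end{thm}

\begin{proof}
Let $L$ be the poset of Theorem~\ref{thm:bowtie} for $A'$ and the path \eqref{eq:path}. For a vertex $x=gA_{\hat s_j}$, put
\[
x^p=\phi(g)A'_{\hat p_j},\qquad x^q=\phi(g)A'_{\hat q_j}.
\]
Let $x_1,x_2,x_3$ be pairwise upper bounded. If one of them has rank $4$, it is a common upper bound. So assume that all three have rank at most $3$.

Any two of them, $x_i$ and $x_j$, have an upper bound $y$ of rank $4$; we allow $i=j$. Then $x_i^p\le y^p\le x_j^q$ in $L$. Therefore $x_1^p,x_2^p,x_3^p$ have a join $J$, and
\begin{equation}\label{eq:between}
x_i^p\le J\le x_i^q\qquad(i=1,2,3).
\end{equation}
Put $C_i=x_i^p\cap x_i^q$. The Artin complex of $A'$ is a flag complex, so there is $h_i\in C_i\cap J$. By Lemma~\ref{lem:sub}(3), choose $g_i^\pm\in C_i\cap\Gamma$ with $g_i^-\pre h_i\pre g_i^+$.

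Let $k=g_1^-\vee g_2^-\vee g_3^-\in\Gamma$. The coset $J$ lies above $k$, because $k\pre h_1\vee h_2\vee h_3\in J$. Each $x_i^p$ lies below $k$, so $J$ lies below $k$ by Lemma~\ref{lem:hull}. Hence $k\in J$.

Next let $k_i=g_i^+\wedge k\in\Gamma$. We have
\[
g_i^-\pre k_i\pre g_i^+\qquad\text{and}\qquad h_i\wedge k\pre k_i\pre k .
\]
Convexity gives $k_i\in C_i$ from the first relation and $k_i\in J$ from the second.

Let the type of $J$ be $\hat p_m$ or $\hat q_m$. By Lemma~\ref{lem:sub}(2), $z=\phi^{-1}(J)$ is a vertex of type $\hat s_m$, and $\phi^{-1}(k_i)\in x_i\cap z$. By \eqref{eq:between}, $m$ is at least the rank of each $x_i$. So $z$ is a common upper bound.
\end{proof}

Conjecture 2.33 of \cite{Hua} asks for upward flagness along every linear subdiagram whose last edge has label at least $4$. For the subdiagrams $s_j,\dots,s_4$ of $H_4$, this is immediate from Theorem~\ref{thm:H}. With Theorem~\ref{thm:bowtie}, it shows that no embedded $6$-cycle alternates between $\hat s_3$ and $\hat s_4$. This covers the one remaining ordering, $s_4<s_3$, and completes the proof of Theorem~\ref{thm:introH}.

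\section{A Helly property in a branched cover}\label{sec:helly}

Let $Q=[0,1]^2$, let $Z$ be a set of $n$ interior points, and let $c$ be the midpoint of the right side of $Q$. The group $F=\pi_1(Q\setminus Z,c)$ is free on loops $u_1,\dots,u_n$ around the points of $Z$. Put
\[
G=F/\langle\!\langle u_1^2,\dots,u_n^2\rangle\!\rangle .
\]

\begin{definition}
A \emph{cut} is a smooth, properly embedded arc $\alpha$ in $Q\setminus Z$, running from the interior of the bottom side to the interior of the top side, and vertical near its ends. Let $O_\alpha$ be the closed part of $Q$ on its right, so $c\in O_\alpha$. Let $G_\alpha$ be the image of $\pi_1(O_\alpha\setminus Z,c)$ in $G$.
\end{definition}

The subgroup $G_\alpha$ does not change when $\alpha$ is isotoped through cuts. The goal of this section is the following.

\begin{prop}\label{prop:helly}
Let $\alpha_1,\alpha_2,\alpha_3$ be cuts and let $g_1,g_2,g_3\in G$. If the cosets $g_iG_{\alpha_i}$ intersect pairwise, then they have a common element.
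\end{prop}

\subsection{Turning angles}
For a cut $\alpha$, let $\theta_\alpha:\alpha\to\mathbb R$ be the continuous function that vanishes at the initial point and measures the counterclockwise angle from the upward direction to the tangent. A transverse crossing $v$ of two cuts $\alpha,\alpha'$ is \emph{neutral} if
\[
|\theta_\alpha(v)-\theta_{\alpha'}(v)|<\pi .
\]
The \emph{total turning} of a piecewise smooth closed curve is the integral of its signed curvature plus the sum of its exterior angles, which are taken in $(-\pi,\pi)$.

\begin{lem}\label{lem:zero}
Let $\omega$ be a closed curve made of subarcs of cuts, each traversed in its positive direction. If every corner of $\omega$ is a neutral crossing, then $\omega$ has total turning $0$.
\end{lem}

\begin{proof}
A subarc of $\alpha$ from $v$ to $v'$ contributes $\theta_\alpha(v')-\theta_\alpha(v)$. When $\omega$ passes from $\alpha$ to $\alpha'$ at $v$, the exterior angle is congruent to $\theta_{\alpha'}(v)-\theta_\alpha(v)$ modulo $2\pi$. By neutrality the two are equal. The sum telescopes.
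\end{proof}

\begin{lem}\label{lem:neutral}
Let $\alpha,\alpha'$ be transverse cuts with distinct endpoints. Let $O$ be the component of $O_\alpha\cap O_{\alpha'}$ containing $c$. Then every crossing $v$ of $\alpha$ and $\alpha'$ that lies in $O$ is neutral.
\end{lem}

\begin{proof}
Exactly one of the four sectors at each crossing lies on the right of both cuts. So $O$ is a connected surface with corners. Choose a smooth simple path $\eta$ in $O$ from $v$ to $c$. We take it to start in a direction interior to the sector at $v$, to end perpendicular to $\partial Q$, and otherwise to avoid $\alpha\cup\alpha'\cup\partial Q$.

Follow $\alpha$ from its initial point to $v$, then follow $\eta$, and return along the right and bottom sides of $Q$. This is a clockwise simple closed curve. By the theorem of turning tangents,
\[
\theta_\alpha(v)-\varepsilon+\kappa-\tfrac{3\pi}{2}=-2\pi ,
\]
where $\kappa$ is the turning along $\eta$, and $\varepsilon\in(0,\pi)$ is the angle of the right turn from $\alpha$ onto $\eta$. The same equation holds for $\alpha'$, with the same $\kappa$ and some $\varepsilon'\in(0,\pi)$. Hence $\theta_\alpha(v)-\theta_{\alpha'}(v)=\varepsilon-\varepsilon'\in(-\pi,\pi)$.
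\end{proof}

\subsection{Lines and regions}
Let $p:\wQ\to Q$ be the regular branched cover with deck group $G$, obtained by filling in the punctures of the corresponding cover of $Q\setminus Z$. It has local degree $2$ over $Z$. The kernel of $F\to G$ is generated by the conjugates of the $u_i^2$, and these loops die when the punctures are filled. So the surface $\wQ$ is simply connected. We identify $p^{-1}(c)$ with $G$ by lifting loops from a fixed base point.

For a cut $\alpha$, an \emph{$\alpha$-line} is a component of $p^{-1}(\alpha)$, and an \emph{$\alpha$-region} is a component of $p^{-1}(O_\alpha)$. By path lifting, the $\alpha$-regions meet $p^{-1}(c)$ exactly in the left cosets of $G_\alpha$.

Each $\alpha$-line maps homeomorphically to $\alpha$. Since $\wQ$ is simply connected, the line separates $\wQ$ into an open left side and an open right side. A region $R$ lies in the closed right side of each $\alpha$-line it contains. The components of $\wQ\setminus R$ are the open left sides of these lines.

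A \emph{bigon} between two transverse cuts is an embedded disk in $Q\setminus Z$, bounded by one subarc of each, whose interior misses both. The first part of the next lemma is the usual bigon criterion.

\begin{lem}\label{lem:convex}
Let $\alpha,\alpha'$ be transverse cuts with distinct endpoints and no bigon.
\begin{enumerate}
\item An $\alpha$-line and an $\alpha'$-line meet at most once.
\item The intersection of an $\alpha$-region $R$ and an $\alpha'$-region $R'$ is empty or connected.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Otherwise some disk in $\wQ$ is bounded by a subarc of an $\alpha$-line and a subarc of an $\alpha'$-line. Distinct $\alpha$-lines are disjoint, and so are distinct $\alpha'$-lines. Hence any line entering the disk cuts off a smaller disk of the same kind. An innermost such disk $B$ has interior equal to a component of $\wQ\setminus p^{-1}(\alpha\cup\alpha')$.

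A deck transformation preserving $B$ preserves the $\alpha$-line on its boundary. As $p$ is injective on that line, the transformation is trivial. So $B$ contains no branch point, and $p$ is injective on its interior. Also $p$ is injective on each side of $B$, and the only points of $\partial B$ over $\alpha\cap\alpha'$ are the two corners. Thus $p(B)$ is a bigon, a contradiction.

(2) If an $\alpha'$-line $\ell'$ leaves $R$, it can return only across the same $\alpha$-line. So $\ell'\cap R$ is connected, by (1). Join two points of $R\cap R'$ by a generic path in $R$. Each excursion of this path outside $R'$ begins and ends on a single $\alpha'$-line $\ell'\subset R'$. Replace the excursion by a segment of $\ell'\cap R$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:helly}}
Isotope the three cuts so that they are pairwise transverse, with distinct endpoints and no triple point. Subject to this, make the number of crossings as small as possible.

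Then no two of them form a bigon. Suppose that $\alpha_1,\alpha_2$ did. By symmetry, we may assume that $\alpha_3$ crosses the $\alpha_2$-side of the bigon no more often than the $\alpha_1$-side. Pushing $\alpha_1$ across the bigon would then lower the number of crossings.

Write $O_i=O_{\alpha_i}$, and let $O_{ij}$ be the component of $O_i\cap O_j$ containing $c$. Let $R_i$ be the $\alpha_i$-region that corresponds to $g_iG_{\alpha_i}$. By hypothesis $R_i\cap R_j$ contains a point over $c$, and by Lemma~\ref{lem:convex} it is connected. Therefore
\begin{equation}\label{eq:outer}
p(R_i\cap R_j)\subset O_{ij}.
\end{equation}

\medskip\noindent
\underline{Step 1: $R_1\cap R_2\cap R_3\ne\emptyset$.}
Suppose not. For $\{i,j,k\}=\{1,2,3\}$, the connected set $R_j\cap R_k$ misses $R_i$. So it lies in the open left side of some $\alpha_i$-line $\ell_i\subset R_i$.

We claim that these three lines cross pairwise. The region $R_1$ contains $R_1\cap R_2$, which is on the left of $\ell_3$, and $R_1\cap R_3$, which is in the closed right side. So $R_1$ meets $\ell_3$. In the same way $R_2$ meets $\ell_3$. Thus $\ell_3$ contains a point of $R_1$ and a point of $R_2\cap R_3$. The first is in the closed right side of $\ell_1$ and the second is on its left. So $\ell_3$ meets $\ell_1$, and the other pairs are symmetric.

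Let $v_{ij}$ be the unique point of $\ell_i\cap\ell_j$. It lies in $R_i\cap R_j$, so the three points $v_{ij}$ are distinct. By Lemma~\ref{lem:convex}(1), the segments of the $\ell_i$ between them form a simple closed curve. It bounds a disk $T$ in the interior of $\wQ$.

Since $v_{jk}$ is on the left of $\ell_i$, the curve $\partial T$ misses the open right side of $\ell_i$. That side is connected and reaches $\partial\wQ$, so it misses $T$ as well. Hence $T$ lies on the left of all three lines. The positively oriented curve $\partial T$ therefore follows each line in its positive direction. By \eqref{eq:outer} and Lemma~\ref{lem:neutral}, its corners project to neutral crossings. By Lemma~\ref{lem:zero}, $p(\partial T)$ has total turning $0$.

Now pull back the Euclidean metric of $Q$ to $\wQ$. It is flat except for a cone angle $4\pi$ at each branch point. If $T$ contains $b$ branch points, the Gauss--Bonnet formula gives total turning $2\pi(1+b)>0$. This is a contradiction.

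\medskip\noindent
\underline{Step 2: $R_1\cap R_2\cap R_3$ contains a point over $c$.}
Take $y\in R_1\cap R_2\cap R_3$, and let $E$ be the component of $O_1\cap O_2\cap O_3$ containing $p(y)$. It is a compact surface with corners. By \eqref{eq:outer}, $E\subset O_{ij}$ for all $i\neq j$.

Suppose $c\notin E$. The set $O_1\cap O_2\cap O_3\cap\partial Q$ is an arc containing $c$, so $E$ misses $\partial Q$. A boundary component of $E$ is then a simple closed curve made of subarcs of the cuts. They are coherently oriented, because $E$ lies on the right of each. The corners are neutral by Lemma~\ref{lem:neutral}, so the total turning is $0$ by Lemma~\ref{lem:zero}. But a simple closed plane curve has total turning $\pm2\pi$.

So $c\in E$. Take a path in $E$ from $p(y)$ to $c$, and lift it starting at $y$. The lift stays in each $R_i$, and its endpoint belongs to all three cosets. \qed

\section{Flagness in type $D_n$}\label{sec:D}

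\subsection{The group as a semidirect product}
Let $A$ be of type $D_n$. Let $\tau$ be the automorphism exchanging $\delta$ and $\delta'$, and put $\widehat A=A\rtimes\langle\tau\rangle$. Write $\sigma_i=t_i$ for $i\le n-2$ and $\sigma_{n-1}=\delta$. These elements generate the braid group $\Br_n=A_{\hat\delta'}$.

After eliminating $\delta'=\tau\delta\tau$, the defining relations of $\widehat A$ are the braid relations among the $\sigma_i$, together with
\[
\tau\sigma_i=\sigma_i\tau\ \ (i\le n-2),\qquad
\tau\sigma_{n-1}\tau\sigma_{n-1}=\sigma_{n-1}\tau\sigma_{n-1}\tau,\qquad \tau^2=1 .
\]
Thus $\widehat A$ is the quotient of the Artin group of type $B_n$ by the relation $\tau^2=1$; compare \cite{All}.

The Artin group of type $B_n$ is $F\rtimes\Br_n$, where $F$ is free on $u_1,\dots,u_n$ and $\tau=u_n$; see \cite{CP}. The action is Artin's:
\[
\sigma_iu_{i+1}\sigma_i^{-1}=u_i,\qquad
\sigma_iu_i\sigma_i^{-1}=u_i^{-1}u_{i+1}u_i,\qquad
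\sigma_iu_j\sigma_i^{-1}=u_j\ \ (j\ne i,i+1).
\]
The normal closure of $u_n^2$ in this group equals the normal closure of $u_1^2,\dots,u_n^2$ in $F$. Hence
\[
\widehat A=G\rtimes\Br_n,
\]
with $G$ as in Section~\ref{sec:helly}. For $1\le k\le n$, let $G_k\le G$ be generated by the images of $u_{k+1},\dots,u_n$.

Place the points of $Z$ on a horizontal line, numbered from left to right, and take the $u_i$ to be the standard loops around them. Artin's action is then the action of half twists on $\pi_1(Q\setminus Z,c)$. We have $G_k=G_\alpha$ for a vertical cut $\alpha$ with $k$ points on its left. A diffeomorphism that preserves $Z$ and is the identity near $\partial Q$ takes cuts to cuts. Consequently,
\begin{equation}\label{eq:cut}
\text{for each $\beta\in\Br_n$ and each $k$, there is a cut $\alpha$ with }\beta G_k\beta^{-1}=G_\alpha .
\end{equation}

\subsection{Upper bounds as cosets}

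\begin{thm}\label{thm:D}
For $n\ge3$, the poset $P(D_n)$ is upward flag.
\end{thm}

\begin{proof}
The group $\widehat A$ acts on $P(D_n)$, and the action is transitive on each rank. Let $v_k=A_{\hat t_k}$ for $k\le n-2$, let $v_n=A_{\hat\delta'}$, and let $v_{n-1}$ be the midpoint between $v_n$ and $\tau v_n=A_{\hat\delta}$. The stabilizer of $v_n$ in $\widehat A$ is $\Br_n$. So $g\mapsto gv_n$ identifies $G$ with the set of elements of rank $n$.

For $x\in P(D_n)$, let $M(x)$ be the set of elements of rank $n$ that are $\ge x$. We claim that $M(v_k)=G_kv_n$. This is clear for $k=n$. For $k<n$, put
\[
\widehat A_k=\langle\tau,\ \sigma_i\ (i\ne k)\rangle .
\]
If $k\le n-2$, then $\widehat A_k=A_{\hat t_k}\rtimes\langle\tau\rangle$. If $k=n-1$, then $\widehat A_kv_n=\{v_n,\tau v_n\}$. In both cases $M(v_k)=\widehat A_kv_n$. The formulas for the action give $\widehat A_k=G_k\rtimes\langle\sigma_i\ (i\neq k)\rangle$. The $\sigma_i$ fix $v_n$, so the claim follows.

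Any element of $P(D_n)$ has the form $x=g\beta v_k$ with $g\in G$ and $\beta\in\Br_n$. Then
\[
M(x)=g\beta G_kv_n=g(\beta G_k\beta^{-1})v_n .
\]
By \eqref{eq:cut}, $M(x)$ is identified with a coset $gG_\alpha$ for some cut $\alpha$.

Let $x_1,x_2,x_3$ be pairwise upper bounded. Every element lies under one of rank $n$, so the sets $M(x_i)$ intersect pairwise. By Proposition~\ref{prop:helly} they have a common element, which is a common upper bound.
\end{proof}

For each $j$, the elements of rank at least $j$ therefore also form an upward flag poset. This gives \cite[Conjecture 2.34]{Hua} for the $(\delta,\delta')$-subdivision of every subdiagram $D_m\subset D_n$.

\section{Centers and injective metrics}\label{sec:app}

\begin{thm}\label{thm:center}
Let $A_S$ be irreducible and spherical with $|S|\ge3$, and not of type $E_6$, $E_7$ or $E_8$.
\begin{enumerate}
\item If $a,b\in S$ do not commute, every embedded $6$-cycle alternating between $\hat a$ and $\hat b$ has a center.
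\item Every triple of consecutive nodes is weakly flag.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{thm:known}, we may assume that the type is $H_4$, or $D_n$ with $n\ge4$. Call the node $s_4$ in the first case, and the nodes $\delta,\delta'$ in the second, \emph{top nodes}. Deleting a top node leaves a diagram of type $A$.

(1) Write the cycle as $x_1y_1x_2y_2x_3y_3$, where the $x_i$ have the smaller rank. Say that the $x_i$ have type $\hat a$ and the $y_i$ have type $\hat b$. By Theorem~\ref{thm:H} or~\ref{thm:D}, there is a vertex $z$ adjacent to every $x_i$, whose type is $\hat e$ for a top node $e$.

Suppose first that $b$ lies on the path from $a$ to $e$. In the poset of Theorem~\ref{thm:bowtie} for that path, $y_i$ is the join of $x_i$ and $x_{i+1}$. So $y_i\le z$. The $y_i$ are distinct and have the same type, so $b\ne e$ and $z$ is a center.

Otherwise $a=t_{n-2}$ and $\{b,e\}=\{\delta,\delta'\}$. In the poset for the path $b,a,e$ we have $y_i<x_i<z$, and again $z$ is a center.

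(2) Let $a,b,c$ be consecutive nodes, and consider an embedded $6$-cycle alternating between $\hat a$ and $\hat b$. We have found a center $z$ of type $\hat e$, with $e$ a top node. If $e=c$, we are done. If not, the link of $z$ is an Artin complex of type $A$ that contains the cycle, and its diagram contains $a,b,c$. Theorem~\ref{thm:known}, applied in this link, gives a center of type $\hat c$.
\end{proof}

By \cite[Lemma 8.2]{Hua}, part (2) gives \cite[Conjecture 2.34]{Hua} for all subdiagrams with three nodes, outside type $E$.

For the last application we use Haettel's criterion \cite{Hae1,Hae2}, in the form given in \cite[Theorem 2.18, Propositions 2.24 and 2.26]{Hua}. It says that $\Delta_S$, subdivided at the forks of the diagram, has a piecewise $\ell^\infty$ injective metric in each of the following situations. Below, a poset is \emph{good} if it is bowtie free and upward flag.
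\begin{enumerate}
\item[(C)] The diagram is a path with at least three nodes. Deleting either end gives a good poset, when it is ordered towards the other end.
\item[(B)] The diagram has the shape of $\widetilde B_n$. Deleting either leaf of the fork gives a good poset, when it is ordered towards the third leaf. Deleting the third leaf gives a good poset, when it is subdivided at the fork and ordered as in $P(D_n)$.
\item[(D)] The diagram has the shape of $\wD_n$. Deleting a leaf of either fork gives a good poset, when it is subdivided at the other fork and ordered as in $P(D_n)$.
\end{enumerate}

\begin{cor}\label{cor:inj}
Let $A_S$ be almost spherical, with diagram dominating $\widetilde B_n$ $(n\ge3)$, $\widetilde C_n$ $(n\ge2)$ or $\wD_n$ $(n\ge4)$. Then $\Delta_S$, subdivided at the forks, has a piecewise $\ell^\infty$ injective metric.
\end{cor}

\begin{proof}
By the classification of affine and compact hyperbolic simplex groups, the diagram is one of
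\[
\widetilde B_n,\quad \widetilde C_n,\quad \wD_n,\quad [5,3,4],\quad [5,3,5],\quad [5,3^{1,1}],\quad [5,3,3,4],\quad [5,3,3,5],\quad [5,3,3^{1,1}],
\]
or $[l,m]$ with $4\le l,m<\infty$. Here, as in \cite[Corollary 2.27]{Hua}, domination is understood to preserve the underlying graph.

Each deletion in (C), (B) or (D) leaves either a diagram of type $D_n$, or a spherical path whose last edge has label at least $4$. All the resulting posets are bowtie free, by Section~\ref{sec:pre}. Those of the first kind are upward flag by Theorem~\ref{thm:D}. Those of the second kind have type $I_2(m)$, $B_n$, $H_3$ or $H_4$. They are upward flag by \cite{Hae1,Hua} in the first three cases, and by Theorem~\ref{thm:H} in the last.
\end{proof}

\end{document}
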